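\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{{\bf R}}
\newcommand{\RN}{\R^n}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\DOA}{\partial^*\Omega}
\newcommand{\CTO}{C^2(\Omega)}
\newcommand{\CTON}{{\bf C}^2(\Omega)}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the sharp Finiteness Principles\\
for $C^2$ boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

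\begin{document}
\maketitle

\begin{abstract}
Let $\Om$ be any domain in $\RN$. Shvartsman proved that a function on its
boundary is the trace of a function with bounded continuous derivatives up to
order two as soon as its restrictions to all sets of at most $3\cdot2^{n-1}$
boundary points are such traces, with uniformly bounded norms. We give a short
self-contained proof of this theorem, of its homogeneous version, and of its
refinement to ``visible'' test sets. The geometric part of the argument comes
down to one lemma, which is proved by diagonalizing the difference of two
orthogonal projections.
\end{abstract}

\section{Introduction.}

\subsection{Boundary values on an arbitrary domain.}

Let $\Om\subsetneq\RN$ be a nonempty connected open set. We consider two spaces
of twice continuously differentiable functions on $\Om$, denoted by $\CTO$ and
$\CTON$. They are defined by the finiteness of
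\[
\|F\|_{\CTO}=\sum_{|\alpha|=2}\sup_\Om|D^\alpha F|
\qquad\text{and}\qquad
\|F\|_{\CTON}=\sum_{|\alpha|\le2}\sup_\Om|D^\alpha F|,
\]
respectively. Such a function may have different limits on the two sides of a
slit, so its boundary values are taken with respect to the intrinsic metric.

Let $d(x,y)$ be the infimum of the Euclidean lengths of the polygonal paths
from $x$ to $y$ in $\Om$, and let $(\Om^*,d)$ be the completion of $(\Om,d)$.
The set $\DOA=\Om^*\setminus\Om$ is the \emph{split boundary} of $\Om$. Every
$F\in\CTO$ extends continuously to $\Om^*$ (Lemma~\ref{L-basic}), and its
\emph{trace} $\Tr F$ is the restriction of this extension to $\DOA$. These are
the definitions of \cite{S24}, except that lengths are measured there in the
uniform norm. That choice changes $d$ by a factor of at most $\sqrt n$ and has
no effect on the theorems.

\subsection{The Finiteness Principles.}

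Our aim is a simple proof of the two main results of Shvartsman's paper
\cite{S24}.

\begin{theorem}\label{T-hom}
Let $f:\DOA\to\R$ be continuous and let $\lambda>0$. Assume that to each
$E\subset\DOA$ with $\#E\le3\cdot2^{n-1}$ there corresponds $F_E\in\CTO$ with
$\|F_E\|_{\CTO}\le\lambda$ and $\Tr F_E=f$ on $E$.
Then $f=\Tr F$ for some $F\in\CTO$ with $\|F\|_{\CTO}\le\gamma(n)\lambda$.
\end{theorem}

\begin{theorem}\label{T-norm}
Theorem~\ref{T-hom} remains true if $\CTO$ is replaced throughout by $\CTON$.
In this case the continuity of $f$ need not be assumed.
\end{theorem}

We also prove the third theorem of \cite{S24}, in which only unions of
``visible triples'' are tested; see Theorem~\ref{T-vis}.

For restrictions of functions on $\RN$ to subsets, the setting of Whitney
\cite{W}, the number $3\cdot2^{n-1}$ and its optimality are due to Shvartsman
\cite{S87}; see also Brudnyi and Shvartsman \cite{BS}. As observed in
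\cite{S24}, it follows that the number is optimal for domains too when $n\ge2$.
Fefferman \cite{F} obtained a Finiteness Principle for every order of
smoothness.

\subsection{Earlier proofs and the present one.}

The proof in \cite{S24} develops the method of \cite{S87,BS}. Two boundary
points determine a hyperplane of possible gradients. The pairs of points are
made into a metric graph, and a Lipschitz selection theorem for affine-set
valued mappings on graphs is applied. That theorem is proved by an induction
which lowers the dimension of the affine sets and doubles the number of test
points. Versions of this induction appear in \cite{S01,BS}, and Parusi\'nski
and Rainer \cite{PR} carry it out in the definable setting. The more general
selection theorem for convex sets \cite{FS} has a much longer proof.

We keep Shvartsman's outline: Whitney's formula with nearest boundary elements,
the hyperplanes of gradients, the count by triples, and the doubling induction
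that ends with an orthogonal projection. Sections 2, 3 and 5 are shortened
forms of arguments in \cite{S24}, and the use of the set $\{0\}$ in Section 6
also comes from there.

The new ingredient is Lemma~\ref{L-elim}. For affine subspaces $A,A'$ with
orthogonal projections $\pi_A,\pi_{A'}$, we write $\pi_A-\pi_{A'}$ in an
eigenbasis of its linear part. Each nonconstant coordinate vanishes on a
hyperplane, and this hyperplane cuts $A$ or $A'$ at an angle of at least
$45^\circ$. The cuts are the subspaces of lower dimension needed for the
induction, and the distances to them bound $\pi_A-\pi_{A'}$ by construction.
This has two consequences.

\begin{itemize}
\item The induction step takes a few lines. In \cite[Section 7]{S24} it uses a
representation of symmetric convex sets by slabs, two auxiliary pseudometrics,
dilation arguments, and two quoted lemmas on Hausdorff distances between
sections of a ball. None of these is needed here. Also, each step multiplies
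the constant by $4n$ instead of squaring it.

\item We can work on $\DOA$ itself, once the affine conditions are allowed a
tolerance (as the function values are in \cite{F}). The same lemma, applied to
two conditions at one point, produces the triples. So we need neither a metric
on pairs nor a selection theorem on graphs, and Theorem~\ref{T-norm} costs one
more condition at each point.
\end{itemize}

Apart from calculus and linear algebra, the only result used without proof is
the existence of Whitney's partition of unity. Section 3 contains the extension
step. In Section 4 we state the selection results and deduce
Theorem~\ref{T-hom}. Sections 5 and 6 treat visible test sets and the space
$\CTON$. The selection results are proved in Section 7, which relies only on
the definitions of Section 4.1.

\section{Notation and preliminaries.}

\subsection{Notation.}

The letter $C$ stands for positive constants that depend on $n$ alone. We write
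$|\cdot|$ for the Euclidean norm, $\dist$ for the Euclidean distance, and
$\pi_A$ for the orthogonal projection onto an affine subspace $A$. Affine
subspaces are always nonempty. The uniform norm is $\|\cdot\|$, and
\[
Q(q,s)=\{x:\|x-q\|\le s\},\qquad \delta(x)=\min\{\|x-y\|:y\notin\Om\}.
\]

The inclusion $\Om\subset\RN$ extends to a $1$-Lipschitz map
$\ell:\Om^*\to\RN$. Since $d$ is Euclidean on every ball contained in $\Om$, a
$d$-Cauchy sequence with Euclidean limit in $\Om$ converges in $(\Om,d)$. Hence
$\ell(\DOA)\subset\partial\Om$.

\subsection{Taylor's formula in the intrinsic metric.}

\begin{lemma}\label{L-basic}
Let $\|F\|_{\CTO}\le\lambda$. Then $F$ and $\nabla F$ extend continuously to
$\Om^*$, and for all $a,b\in\Om^*$,
\begin{align*}
|\nabla F(a)-\nabla F(b)|&\le\lambda\,d(a,b),\\
|F(b)-F(a)-\ip{\nabla F(a),\ell(b)-\ell(a)}|&\le\tfrac12\lambda\,d(a,b)^2.
\end{align*}
If $\|F\|_{\CTON}\le\lambda$, then also $|F|,|\nabla F|\le\lambda$ on $\Om^*$,
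and $F$ is $\lambda$-Lipschitz there.
\end{lemma}

\begin{proof}
Let $a,b\in\Om$, and let $\Gamma:[0,L]\to\Om$ be a polygonal path from $a$ to
$b$ with unit speed. The Hessian of $F$ has operator norm at most $\lambda$, so
$|\nabla F(\Gamma(t))-\nabla F(a)|\le\lambda t$. The Taylor remainder equals
$\int_0^L\ip{\nabla F(\Gamma(t))-\nabla F(a),\Gamma'(t)}\,dt$. Taking the
infimum over $\Gamma$ gives both inequalities in $\Om$. They show that
$\nabla F$ and $F$ are Lipschitz on $d$-bounded sets. Hence both extend to
$\Om^*$, and the inequalities persist. If $\|F\|_{\CTON}\le\lambda$, the
pointwise bounds are clear, and integration of $\nabla F$ along $\Gamma$ gives
the Lipschitz bound.
\end{proof}

\subsection{Whitney's partition of unity and neighboring boundary elements.}

We use the following classical construction \cite[Chapter VI, \S1]{St}. The set
$\Om$ is a union of cubes $Q(q_j,s_j)$, each at a distance from
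$\RN\setminus\Om$ of between one and four times its Euclidean diameter. There
is a locally finite partition of unity on $\Om$ by nonnegative
$C^\infty$-functions $\varphi_j$ with
$\supp\varphi_j\subset Q(q_j,\frac98s_j)$ and
$|D^\alpha\varphi_j|\le Cs_j^{-|\alpha|}$ for $|\alpha|\le2$. For every
$x\in\Om$ the set $J(x)=\{j:x\in\supp\varphi_j\}$ has at most $C$ elements.

Put $\delta_j=\delta(q_j)$, so that $3s_j\le\delta_j\le Cs_j$, and fix
$p_j\notin\Om$ with $\|p_j-q_j\|=\delta_j$. For $j\in J(x)$ and $|\alpha|\le2$
we then have
\begin{gather}
\|x-q_j\|\le\tfrac12\delta_j,\qquad
\tfrac12\delta_j\le\delta(x)\le\tfrac32\delta_j,\qquad
\|x-p_j\|\le\tfrac32\delta_j\le3\delta(x),\label{E-size}\\
|D^\alpha\varphi_j(x)|\le C\delta(x)^{-|\alpha|}.\label{E-phi}
\end{gather}

The open cube $K_j=\{x:\|x-q_j\|<\delta_j\}$ is a convex subset of $\Om$, so
$d$ is Euclidean on it. Therefore the inclusion $K_j\subset\Om$ extends to an
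isometric embedding $\iota_j:\overline{K}_j\to\Om^*$, and $\ell\circ\iota_j$ is
the identity. Put $\om_j=\iota_j(p_j)$. Then $\ell(\om_j)=p_j$, so
$\om_j\in\DOA$, and
\begin{equation}\label{E-near}
d(x,\om_j)=|x-p_j|\le C\delta(x)\qquad\text{for } j\in J(x).
\end{equation}

\begin{definition}\label{D-nb}
Two \emph{distinct} elements $a,b\in\DOA$ are \emph{neighbors}, written
$a\sim b$, if $a=\om_i$ and $b=\om_j$ for some $z\in\Om$ and $i,j\in J(z)$.
\end{definition}

\begin{lemma}\label{L-nb}
If $a\sim b$, then $0<d(a,b)\le2|\ell(a)-\ell(b)|$.
\end{lemma}

\begin{proof}
Take $i,j,z$ as in the definition, so that $z\in K_i\cap K_j$. Let $m$ be the
coordinatewise median of $p_i,p_j,z$. Each coordinate of $m$ lies between the
corresponding coordinates of any two of these three points. Hence
$m\in\overline K_i\cap\overline K_j$, and $|m-p_i|$ and $|m-p_j|$ are at most
$|p_i-p_j|$. The points $m+t(z-m)$, $0<t\le1$, lie in $K_i\cap K_j$, so
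$\iota_i(m)=\iota_j(m)$ by continuity. Thus
$d(a,b)\le|p_i-m|+|m-p_j|\le2|p_i-p_j|$.
\end{proof}

\section{A Whitney-type criterion for $C^2$ boundary values.}

\begin{proposition}\label{P-ext}
Let $f:\DOA\to\R$ be continuous and let $\eta>0$. Assume that a map
$g:\DOA\to\RN$ satisfies, whenever $a\sim b$,
\begin{equation}\label{E-jet}
\begin{aligned}
|g(a)-g(b)|&\le\eta\,d(a,b),\\
|f(b)-f(a)-\ip{g(a),\ell(b)-\ell(a)}|&\le\eta\,d(a,b)^2.
\end{aligned}
\end{equation}
Then $f$ is the trace of a function with $\CTO$-seminorm at most $C\eta$. If
moreover $|f|,|g|\le\eta$ on $\DOA$, then $f$ is the trace of a function with
$\CTON$-norm at most $C\eta$.
\end{proposition}

\begin{proof}
We may assume that $\eta=1$. Put
\[
P_j(x)=f(\om_j)+\ip{g(\om_j),x-p_j},\qquad F=\sum_j\varphi_jP_j\in C^\infty(\Om).
\]

\emph{Step 1: The second derivatives.} Let $x\in\Om$ and $i,j\in J(x)$. If
$\om_i=\om_j$, then $P_i=P_j$. Otherwise $\om_i\sim\om_j$, and
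$d(\om_i,\om_j)\le C\delta(x)$ by \eqref{E-near}. So \eqref{E-jet} gives
$|\nabla(P_j-P_i)|\le C\delta(x)$ and $|(P_j-P_i)(p_j)|\le C\delta(x)^2$. Since
$|x-p_j|\le C\delta(x)$, also $|(P_j-P_i)(x)|\le C\delta(x)^2$. We apply the
Leibniz rule and \eqref{E-phi} to $F-P_i=\sum_j\varphi_j(P_j-P_i)$ and obtain
\begin{equation}\label{E-FP}
|D^\alpha(F-P_i)(x)|\le C\delta(x)^{2-|\alpha|},\qquad i\in J(x),\quad|\alpha|\le2.
\end{equation}
In particular, $\|F\|_{\CTO}\le C$.

\emph{Step 2: The trace.} Let $x\in\Om$ tend to $\om\in\DOA$ in the metric $d$,
and choose $i=i(x)\in J(x)$. Then $\delta(x)\le|x-\ell(\om)|\le d(x,\om)\to0$.
By \eqref{E-near}, $\om_i\to\om$, and hence $f(\om_i)\to f(\om)$. By
Lemma~\ref{L-basic}, $\nabla F(x)$ stays bounded, and by \eqref{E-FP} so does
$\nabla P_i$. Therefore
\[
|F(x)-f(\om_i)|\le|F(x)-P_i(x)|+|\nabla P_i|\,|x-p_i|\to0,
\]
which proves that $\Tr F=f$.

\emph{Step 3: Bounded data.} Suppose that $|f|,|g|\le1$, and put
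$\widetilde F=\sum_{\delta_j\le1}\varphi_jP_j$. If $j\in J(x)$ and
$\delta_j\le1$, then $|D^\alpha P_j(x)|\le C$ for $|\alpha|\le2$, by
\eqref{E-size}. Together with \eqref{E-phi}, this gives
$|D^\alpha\widetilde F(x)|\le C$ when $\delta(x)\ge\frac12$. On the open set
where $\delta(x)<\frac12$, every $j\in J(x)$ has $\delta_j<1$. There
$\widetilde F=F$, and the same bound follows from \eqref{E-FP}. Thus
$\|\widetilde F\|_{\CTON}\le C$ and $\Tr\widetilde F=\Tr F=f$.
\end{proof}

\section{$C^2$ boundary values and affine constraints.}

\subsection{Affine constraints on Lipschitz maps.}

\begin{definition}
A \emph{constraint} on a metric space $(X,d)$ is a triple $\tau=(x,A,r)$, where
$x\in X$, $A$ is an affine subspace of $\RN$, and $0\le r<\infty$. Its
\emph{dimension} is $\dim A$. An \emph{$M$-solution} of a family of constraints
is an $M$-Lipschitz map $h:X\to\RN$ such that
\[
\dist(h(x),A)\le Mr\qquad\text{for every member $(x,A,r)$ of the family.}
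\]
\end{definition}

The next three statements are proved in Section 7. The first is a standard form
of McShane's extension formula \cite{M}.

\begin{lemma}\label{L-mcs}
Let $(x_i,\{v_i\},r_i)$, $i\in I$, be constraints of dimension zero, and let
$M>0$. If $|v_i-v_j|\le M(r_i+r_j+d(x_i,x_j))$ for all $i,j\in I$, then they
have a $\sqrt n\,M$-solution.
\end{lemma}

\begin{lemma}[Elimination]\label{L-elim}
Suppose that $\tau=(x,A,r)$ and $\tau'=(x',A',r')$ have a common $1$-solution.
Then there is a family $\tau*\tau'$, possibly empty, of constraints of
dimension less than $\max\{\dim A,\dim A'\}$ with the following properties.

{\rm(i)} Every $1$-solution of $\{\tau,\tau'\}$ is a $1$-solution of
$\tau*\tau'$.

{\rm(ii)} If $M\ge1$ and $h$ is an $M$-solution of $\tau*\tau'$, then
\[
|\pi_Ah(x)-\pi_{A'}h(x')|\le4\sqrt n\,M\,(r+r'+d(x,x')).
\]
\end{lemma}

\begin{theorem}\label{T-sel}
Let $k\ge0$ be an integer, and let $\Tc$ be a family of constraints of
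dimension less than $k$. If every subfamily with at most $2^k$ members has a
$1$-solution, then $\Tc$ has a $(4n)^k$-solution.
\end{theorem}

Apart from the value of the constant, Theorem~\ref{T-sel} is a reformulation of
Shvartsman's selection theorem for affine-set valued mappings; see
\cite{S01,BS}.

\subsection{Proof of Theorem \ref{T-hom}.}\label{S-main}

We may assume that $\lambda=1$. Take $X=\DOA$. For $a\sim b$ put
\[
A_{ab}=\{u\in\RN:\ip{u,\ell(b)-\ell(a)}=f(b)-f(a)\},\qquad r_{ab}=d(a,b),
\]
and let $\tau_{ab}=(a,A_{ab},r_{ab})$. By Lemma~\ref{L-nb}, $A_{ab}$ is a
hyperplane. Note that $A_{ab}=A_{ba}$.

\smallskip
\emph{Step 1: Local solutions.} Let $E$ and $F_E$ be as in the hypothesis, and
let $a,b\in E$ be neighbors. By Lemmas~\ref{L-basic} and~\ref{L-nb}, the map
$\nabla F_E$ is $1$-Lipschitz on $X$, and
\[
\dist(\nabla F_E(a),A_{ab})
=\frac{|f(b)-f(a)-\ip{\nabla F_E(a),\ell(b)-\ell(a)}|}{|\ell(b)-\ell(a)|}
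\le\frac{d(a,b)^2}{2|\ell(b)-\ell(a)|}\le r_{ab}.
\]
Thus $\nabla F_E$ is a $1$-solution of all the constraints $\tau_{ab}$ with
$a,b\in E$.

\smallskip
\emph{Step 2: Triples.} Let $b\ne c$ be neighbors of $a$. By Step 1 with
$E=\{a,b,c\}$, Lemma~\ref{L-elim} applies to $\tau_{ab}$ and $\tau_{ac}$. Let
$\Tc$ be the union of the families $\tau_{ab}*\tau_{ac}$ over all such $a,b,c$.
Its members have dimension less than $n-1$.

Given at most $2^{n-1}$ members of $\Tc$, choose for each of them a triple
$\{a,b,c\}$ from which it arises, and let $E$ be the union of these triples.
Then $\#E\le3\cdot2^{n-1}$. By Step 1 and Lemma~\ref{L-elim}(i), $\nabla F_E$ is
a $1$-solution of the given members. So Theorem~\ref{T-sel} provides an
$M$-solution $h$ of $\Tc$ with $M=(4n)^{n-1}$.

\smallskip
\emph{Step 3: The gradient field.} Put $v_{ab}=\pi_{A_{ab}}h(a)$. By
Lemma~\ref{L-elim}(ii),
\[
|v_{ab}-v_{ac}|\le4\sqrt n\,M\,(r_{ab}+r_{ac})
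\]
for all neighbors $b,c$ of $a$. For each $a\in X$, Lemma~\ref{L-mcs} on the
one-point space $\{a\}$ therefore gives a vector $g(a)$ with
\begin{equation}\label{E-g}
|g(a)-v_{ab}|\le4nM\,r_{ab}\qquad\text{for every neighbor $b$ of $a$.}
\end{equation}

Let $a\sim b$. The vectors $v_{ab}$ and $v_{ba}$ are the projections of $h(a)$
and $h(b)$ onto the same hyperplane, so $|v_{ab}-v_{ba}|\le M\,d(a,b)$. By
\eqref{E-g}, $|g(a)-g(b)|\le9nM\,d(a,b)$. Since $v_{ab}\in A_{ab}$, we also have
\[
|f(b)-f(a)-\ip{g(a),\ell(b)-\ell(a)}|
=|\ip{v_{ab}-g(a),\ell(b)-\ell(a)}|\le4nM\,d(a,b)^2.
\]
Hence \eqref{E-jet} holds with $\eta=9nM$, and Proposition~\ref{P-ext} yields
the required function $F$.\qed

\section{A refinement: visible test sets.}

The following notion comes from \cite[Section 5]{S24}.

\begin{definition}
Let $\beta\ge1$. A two-element set $\{a,b\}\subset\DOA$ is
\emph{$\beta$-visible} if there is a cube $Q=Q(q,s)\subset\Om$, $s>0$, such
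that for both $\om=a$ and $\om=b$:

(i) $\conv(Q\cup\{\ell(\om)\})\setminus\{\ell(\om)\}\subset\Om$;

(ii) $\ell(\om)+\frac1k(q-\ell(\om))\to\om$ in $\Om^*$ as $k\to\infty$;

(iii) $\|\ell(\om)-q\|\le\beta s$ and $2s\le\beta\|\ell(a)-\ell(b)\|$.

\noindent A three-element set is \emph{$\beta$-visible} if it can be written as
$\{a,b,c\}$ with $\{a,b\}$ and $\{a,c\}$ both $\beta$-visible.
\end{definition}

\begin{theorem}\label{T-vis}
In Theorem~\ref{T-hom} it is enough to assume that $F_E$ exists whenever $E$ is
a union of at most $2^{n-1}$ triples, each of which is $36$-visible.
\end{theorem}

A $36$-visible set is $37$-visible, so this contains the result of \cite{S24},
where $\beta=37$.

\begin{proof}
In Section~\ref{S-main} the hypothesis was used only for unions of at most
$2^{n-1}$ triples $\{a,b,c\}$ in which $b\ne c$ are neighbors of $a$. So it
suffices to show that neighbors $a,b$ form a $36$-visible pair.

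Take $i,j,z,m$ from the proof of Lemma~\ref{L-nb}, and put $D=\|p_i-p_j\|$. By
\eqref{E-size},
\[
Q_0:=Q(z,\delta(z)/4)\subset K_i\cap K_j,\qquad 0<D\le6\delta(z),\qquad
\|z-m\|\le\|z-p_i\|\le3\delta(z).
\]
Let $t=D/(6\delta(z))\in(0,1]$ and $Q=(1-t)m+tQ_0$. Thus $Q=Q(q,s)$ with
$q=m+t(z-m)$ and $s=D/24$. Since $m\in\overline K_i\cap\overline K_j$,
convexity gives $Q\subset K_i\cap K_j$. For $\om=a$, property (i) now follows
from the convexity of $K_i$, and (ii) from the continuity of $\iota_i$.
Finally, $2s\le D$ and
\[
\|p_i-q\|\le\|p_i-m\|+t\|z-m\|\le D+D/2=36s,
\]
which is (iii). The case $\om=b$ is the same.
\end{proof}

\section{The space $\CTON$: proof of Theorem \ref{T-norm}.}

Let $\lambda=1$. The hypothesis for sets of at most two points and
Lemma~\ref{L-basic} show that $|f|\le1$ and that $f$ is $1$-Lipschitz. For each
$a\in\DOA$ we introduce one more constraint,
\[
\tau_{aa}=(a,A_{aa},r_{aa}),\qquad A_{aa}=\{0\},\quad r_{aa}=1.
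\]
Its dimension is at most $n-1$, and every $\nabla F_E$ is a $1$-solution of it
because $|\nabla F_E|\le1$. So the conclusion of Step 1 in
Section~\ref{S-main} holds for $b=a$ as well. Step 2 and the derivation of
\eqref{E-g} therefore apply unchanged when $b$ and $c$ range over the neighbors
of $a$ together with $a$ itself.

As before, the resulting map $g$ satisfies \eqref{E-jet} with $\eta=9nM$. Since
$v_{aa}=0$, inequality \eqref{E-g} with $b=a$ gives $|g(a)|\le4nM$. The second
part of Proposition~\ref{P-ext} completes the proof.\qed

\section{Lipschitz solutions of affine constraints.}

\begin{proof}[Proof of Lemma~\ref{L-mcs}]
If $I$ is empty, take $h=0$. Otherwise define the coordinates of $h$ by
\[
h^\nu(x)=\inf_{i\in I}\,\{v_i^\nu+Mr_i+Md(x,x_i)\},\qquad\nu=1,\dots,n.
\]
At $x=x_j$ every term is at least $v_j^\nu-Mr_j$ by the hypothesis, and the
term with $i=j$ equals $v_j^\nu+Mr_j$. Thus $|h^\nu(x_j)-v_j^\nu|\le Mr_j$. An
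infimum of $M$-Lipschitz functions which is finite at one point is finite
everywhere and $M$-Lipschitz. Passing from coordinates to the Euclidean norm
costs a factor of $\sqrt n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-elim}]
Put $\rho=r+r'+d(x,x')$ and $\sigma(u)=\dist(u,A)+\dist(u,A')$. Then
\begin{equation}\label{E-sigma}
\sigma(h_0(x))\le\rho\qquad\text{for every $1$-solution $h_0$ of }\{\tau,\tau'\}.
\end{equation}
Let $T$ and $T'$ be the linear parts of $\pi_A$ and $\pi_{A'}$; they are
orthogonal projections onto linear subspaces. Choose an orthonormal basis
$e_1,\dots,e_n$ of eigenvectors of the symmetric operator $T-T'$, with
eigenvalues $\mu_1,\dots,\mu_n$. The function
\[
\psi_\nu(u)=\ip{\pi_Au-\pi_{A'}u,\,e_\nu},\qquad u\in\RN,
\]
is affine with gradient $\mu_\nu e_\nu$, and $|\psi_\nu|\le\sigma$.

If $\mu_\nu=0$, then $\psi_\nu$ is constant. Since a $1$-solution $h_0$ exists,
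\eqref{E-sigma} shows that $|\psi_\nu|\le\rho$ in this case.

Now let $\mu_\nu\ne0$. We have
\begin{equation}\label{E-45}
\mu_\nu=|Te_\nu|^2-|T'e_\nu|^2=\ip{(T-T')e_\nu,(T+T')e_\nu}
=\mu_\nu\left(|Te_\nu|^2+|T'e_\nu|^2\right),
\end{equation}
because $\ip{Te,e}=|Te|^2$ for all $e$, and likewise for $T'$. Hence
$|Te_\nu|^2+|T'e_\nu|^2=1$ and $|\mu_\nu|\le1$. (Identity \eqref{E-45} is a
form of the classical fact that $T-T'$ anticommutes with $I-T-T'$; see
\cite{D,ASS}.)

We claim that one of $A,A'$ contains an affine subspace $L_\nu$ of codimension
one in it such that
\begin{equation}\label{E-L}
\psi_\nu=0\ \text{ on }L_\nu,\qquad
\dist(u,L_\nu)\le3\sigma(u)/|\mu_\nu|\quad\text{for all }u\in\RN.
\end{equation}
The claim is symmetric in $A$ and $A'$, so we may assume that
$|Te_\nu|\ge1/\sqrt2$. The restriction of $\psi_\nu$ to $A$ has the nonzero
gradient $\mu_\nu Te_\nu$. Let $L_\nu\subset A$ be its zero set. For $u\in\RN$
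and $w=\pi_Au$ we have $|\psi_\nu(w)|\le\dist(w,A')\le\sigma(u)$. Therefore
\[
\dist(u,L_\nu)\le|u-w|+\frac{|\psi_\nu(w)|}{|\mu_\nu|\,|Te_\nu|}
\le\sigma(u)+\frac{\sqrt2\,\sigma(u)}{|\mu_\nu|}\le\frac{3\sigma(u)}{|\mu_\nu|},
\]
as claimed. We define
\[
\tau*\tau'=\bigl\{\,(x,\,L_\nu,\,3\rho/|\mu_\nu|):\ \mu_\nu\ne0\,\bigr\}.
\]

Property (i) follows from \eqref{E-sigma} and \eqref{E-L}. Let $h$ be as in
(ii). If $\mu_\nu\ne0$, then
\[
|\psi_\nu(h(x))|\le|\mu_\nu|\dist(h(x),L_\nu)\le3M\rho,
\]
and if $\mu_\nu=0$, then $|\psi_\nu(h(x))|\le\rho\le3M\rho$. These numbers are
the coordinates of $\pi_Ah(x)-\pi_{A'}h(x)$ in an orthonormal basis, so this
vector has length at most $3\sqrt n\,M\rho$. Since
$|\pi_{A'}h(x)-\pi_{A'}h(x')|\le M\,d(x,x')\le M\rho$, property (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sel}]
We use induction on $k$. If $k=0$, then $\Tc$ is empty and the zero map is a
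$1$-solution.

Let $k\ge1$. Any two members of $\Tc$ have a common $1$-solution, so we can
form the union $\Tc'$ of the families $\tau*\tau'$ over all
$\tau,\tau'\in\Tc$. Its members have dimension less than $k-1$. Any $2^{k-1}$
or fewer of them arise from at most $2^k$ members of $\Tc$, and hence have a
$1$-solution by Lemma~\ref{L-elim}(i). By induction, $\Tc'$ has an $M$-solution
$h$ with $M=(4n)^{k-1}$.

For $\tau=(x,A,r)\in\Tc$ put $v_\tau=\pi_Ah(x)$. By Lemma~\ref{L-elim}(ii) and
Lemma~\ref{L-mcs}, the constraints $(x,\{v_\tau\},r)$ have a $4nM$-solution.
Since $v_\tau\in A$, it is a $(4n)^k$-solution of $\Tc$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} J. Avron, R. Seiler, B. Simon, The index of a pair of
projections, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{BS} Yu. Brudnyi, P. Shvartsman, Whitney's extension problem for
multivariate $C^{1,\omega}$-functions, Trans. Amer. Math. Soc. 353 (2001),
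2487--2512.

\bibitem{D} C. Davis, Separation of two linear subspaces, Acta Sci. Math.
(Szeged) 19 (1958), 172--187.

\bibitem{F} C. Fefferman, A sharp form of Whitney's extension theorem, Ann. of
Math. 161 (2005), 509--577.

\bibitem{FS} C. Fefferman, P. Shvartsman, Sharp finiteness principles for
Lipschitz selections, Geom. Funct. Anal. 28 (2018), 1641--1705.

\bibitem{M} E. J. McShane, Extension of range of functions, Bull. Amer. Math.
Soc. 40 (1934), 837--842.

\bibitem{PR} A. Parusi\'nski, A. Rainer, Definable Lipschitz selections for
affine-set valued maps, arXiv:2306.09155.

\bibitem{S87} P. Shvartsman, On the traces of functions of the Zygmund class,
Siberian Math. J. 28 (1987), 853--863.

\bibitem{S01} P. Shvartsman, On Lipschitz selections of affine-set valued
mappings, Geom. Funct. Anal. 11 (2001), 840--868.

\bibitem{S24} P. Shvartsman, Sharp Finiteness Principles for the boundary
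values of $C^2$-functions, arXiv:2406.04431.

\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties
of Functions, Princeton Univ. Press, 1970.

\bibitem{W} H. Whitney, Analytic extensions of differentiable functions defined
in closed sets, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}
\end{document}
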